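# A short proof of the enumeration and typical structure of dense claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkins and van der Poel determined the entropy and typical structure of claw-free graphs of given edge density. We give short proofs of all their main theorems. The entropy formula follows from a direct encoding that uses neither regularity nor graph limits and gives a power-saving error term. The graphon variational problem, including its equality cases, is solved by the inequality $x+1/x\ge2$. The exact structure follows from one Chernoff-bound argument that covers all densities.

## 1. Introduction

A graph is *claw-free* if it has no induced $K_{1,3}$. It is *co-bipartite* if its vertex set splits into two cliques, called its *sides*. Co-bipartite graphs are claw-free. Let $\mathcal C(n)$ be the set of claw-free graphs on $[n]$, and $\mathcal C(n,m)$ the set of those with $m$ edges.

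Write $\lg=\log_2$, let $\log$ be the natural logarithm, and let $H$ be the binary entropy. Put
$$\rho=\frac{3-\sqrt5}{2},\qquad \gamma^*=\frac{1+\rho}{2}=\frac{5-\sqrt5}{4},\qquad q(\gamma)=\max\{\rho,2\gamma-1\},\qquad r^*(\gamma)=\frac{\gamma H(q(\gamma))}{1+q(\gamma)}.$$
Thus $r^*(\gamma)=\frac{5+\sqrt5}{10}H(\rho)\gamma$ for $\gamma\le\gamma^*$, and $r^*(\gamma)=\frac12H(2\gamma-1)$ for $\gamma\ge\gamma^*$. Throughout, $\gamma,p\in(0,1)$ are fixed and $m\sim\gamma\binom n2$.

### 1.1 The theorems

Apart from the error terms in Theorem A, the following results are due to Perkins and van der Poel [6]. They comprise Theorems 1.1–1.6 of that paper.

**Theorem A (enumeration).**
$$\lg|\mathcal C(n,m)|=\tbinom n2\, r^*\!\left(m/\tbinom n2\right)+O(n^{11/6}\log n),$$
$$\lg\mathbb P\big(G(n,p)\in\mathcal C(n)\big)=\tbinom n2\lg\max\{1-p,\sqrt p\}+O(n^{11/6}\log n).$$
In particular, $\binom n2^{-1}\lg|\mathcal C(n,m)|\to r^*(\gamma)$.

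A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It is claw-free if its claw density
$$\int\prod_{i=1}^3W(x_0,x_i)\prod_{1\le i<j\le3}(1-W(x_i,x_j))\,dx$$
is zero. Put $H(W)=\iint H(W(x,y))$ and $I_p(W)=H(W)+\lg\frac p{1-p}\iint W+\lg(1-p)$.

Let $\mathbf a=(a_1\ge a_2\ge\cdots)$ be a possibly empty or infinite sequence of positive numbers with sum at most $1/2$. Choose disjoint *parts* $A_i,B_i\subseteq[0,1]$, each of measure $a_i$. Let $W_{q,\mathbf a}$ equal $1$ inside each part, $q$ between $A_i$ and $B_i$, and $0$ elsewhere. All choices of parts give equivalent graphons.

**Theorem B (variational problems).**

1. Among claw-free graphons with $\iint W=\gamma$, the maximum of $H$ is $r^*(\gamma)$. For $\gamma\ge\gamma^*$ the only maximizer is $W_{2\gamma-1,(1/2)}$. For $\gamma<\gamma^*$ there are infinitely many inequivalent maximizers, namely the $W_{\rho,\mathbf a}$ with $\sum a_i^2=\frac{5+\sqrt5}{20}\gamma$.
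2. Among all claw-free graphons, the maximum of $I_p$ is $\lg\max\{1-p,\sqrt p\}$. The maximizers are $0$ if $p<\rho$, all the $W_{\rho,\mathbf a}$ if $p=\rho$, and $W_{p,(1/2)}$ if $p>\rho$.

**Theorem C (typical structure).**

1. If $\gamma>\gamma^*$, almost every $G\in\mathcal C(n,m)$ is co-bipartite. With $\sigma=n\bmod 2$,
$$|\mathcal C(n,m)|\sim\Big(\frac{\sigma+1}2+\sum_{k\ge1}(2\gamma-1)^{k^2+\sigma k}\Big)\binom n{\lfloor n/2\rfloor}\binom{\lfloor n^2/4\rfloor}{\binom n2-m}.$$
2. If $m=\lfloor\gamma^*\binom n2\rfloor$, almost every $G\in\mathcal C(n,m)$ is the disjoint union of a co-bipartite graph and a graph on at most $\log n$ vertices.
3. If $\gamma<\gamma^*$, almost every $G\in\mathcal C(n,m)$ is a disjoint union $G_1\sqcup G_2$, where $G_1$ is co-bipartite with both sides of size $\big((\frac{5+\sqrt5}{20}\gamma)^{1/2}+o(1)\big)n$, and $\Omega(n)\le e(G_2)\le o(n^2)$.

**Theorem D.** Let $G$ be $G(n,p)$ conditioned to be claw-free. With high probability, $G$ is co-bipartite if $p>\rho$, and $e(G)=o(n^2)$ if $p\le\rho$.

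### 1.2 Earlier proofs and what is new

In [6], Theorems A and B are derived from a coloured regularity lemma, an induced embedding lemma, and extremal and stability theorems for 3-edge-colourings. Theorem C needs several applications of Janson's inequality, separate analyses above and below $\gamma^*$, and the enumeration of cubic claw-free graphs.

Van der Poel [7] extended the results to all induced stars and replaced the cubic graphs by matchings. That proof also uses regularity, coloured stability and Janson's inequality. As noted in [7], the rate function for $G(n,p)$ can also be read off from work of Thomason [9]. I know of no other proofs of the fixed-density results.

This paper treats only the claw. The new arguments are these.

* **Section 2** proves Theorem A by deleting one well-chosen clique at a time. It uses only the Sauer–Shelah lemma and the Ramsey bound $R(3,t)\le t^2$. The error term improves the $o(n^2)$ of [6, 7].
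* **Section 3** proves Theorem B directly on the graphon, with no regularity lemma or stability theorem.
* **Section 4** passes from approximate to exact structure at all densities at once. Claw-freeness controls every vertex deterministically, so Janson's inequality is not needed.

Several ideas are borrowed. The inequality in Lemma 2 is from [6], with a different proof. So are the plan of charging defects to a matching and the idea behind Lemma 6, that spare vertices are worth a factor $n^{\Omega(n)}$. Sauer's lemma was used to count hereditary classes in [1], and simplicial cliques come from [4]. No result of [6] or [7] is used. Theorems C and D use standard facts about general graph limits, stated in Section 4.

### 1.3 Notation

Write $N[x]$ for the closed neighbourhood of $x$. In a claw-free graph,
$$N[x]\setminus N[y]\ \text{ is a clique for every edge } xy,\tag{1}$$
since two non-adjacent vertices of this set would form a claw with $x$ and $y$.

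To a parameter $q\in(0,1)$ we attach
$$\lambda=\frac q{1-q},\qquad \kappa=\lambda(1+\lambda)=\frac{q}{(1-q)^2},\qquad M=\max\{1,\kappa\}.$$
The *weight* of a graph $G$ is $\lambda^{e(G)}$. The number $\kappa$ increases with $q$ and equals $1$ at $q=\rho$. Direct calculation gives
$$\lambda^b(1+\lambda)^r=\kappa^{(b+r)/2}q^{(b-r)/2},\qquad H(q)=\lg\kappa-(1+q)\lg\lambda.\tag{2}$$
If $q=q(\gamma)$, then $\kappa=M$, and either $\kappa=1$ or $1+q=2\gamma$. Hence
$$r^*(\gamma)=\tfrac12\lg M-\gamma\lg\lambda\qquad\text{for } q=q(\gamma).\tag{3}$$

## 2. Enumeration

The Sauer–Shelah lemma [8] gives the following. If a family of subsets of a $t$-set has more than $\sum_{i\le3}\binom ti$ members, then its intersections with some 4-set include all 16 subsets of that 4-set.

Let $Z_k$ be the total weight of $\mathcal C(k)$.

**Proposition 1.** Uniformly for $q$ in compact subsets of $(0,1)$,
$$Z_n\le M^{n^2/4}\exp\big(O(n^{11/6}\log n)\big).$$

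*Proof.* Put $t=\lfloor n^{1/6}\rfloor$, and let $G\in\mathcal C(k)$ with $k\le n$. If $G$ has no $t$-clique, its degrees are below $R(3,t)\le t^2$. Such graphs have total weight $e^{O(nt^2\log n)}$.

Suppose now that $G$ has a $t$-clique. For a clique $Q$ put
$$U(Q)=\bigcup_{x\in Q}N[x],\qquad L(Q)=\bigcap_{x\in Q}N[x],\qquad f(Q)=|U(Q)|-|L(Q)|.$$
**Choose a $t$-clique $Q$ minimizing $f(Q)$.**

Call $v,w\in Q$ *linked* if there are $t$-sets $T\subseteq N[v]\setminus N[w]$ and $T'\subseteq N[w]\setminus N[v]$ whose union is a clique. These sets are necessarily disjoint from $Q$. Take a maximal family of disjoint linked pairs, and let $Q_0$ be the rest of $Q$.

*Linked pairs have many forced edges.* For $x\in T$ and $y\in T'$, the clique $N[x]\setminus N[y]$ contains $v$. Taking the union over $x$ and $y$, and arguing symmetrically for $w$, gives
$$U(T)\setminus L(T')\subseteq N[v],\qquad U(T')\setminus L(T)\subseteq N[w].\tag{4}$$
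The sizes of the two left-hand sides sum to at least $f(T)+f(T')\ge2f(Q)$.

*The edges at $Q_0$ have a short description.* Let $a,b,v,w\in Q_0$ be distinct. Consider the vertices outside $Q$ whose neighbourhood in this 4-set is $\{a,v\}$ or $\{a,w\}$. They all lie in the clique $N[a]\setminus N[b]$. Since $v$ and $w$ are not linked, one of these two patterns occurs fewer than $t$ times.

Set aside the vertices with that rare pattern, for each 4-subset of $Q_0$, and apply Sauer–Shelah to the others. It follows that the vertices outside $Q$ have at most $t\binom t4+\sum_{i\le3}\binom ti\le t^5$ distinct neighbourhoods in $Q_0$. So there are at most $2^{t^6}t^{5n}\le(2n)^n$ possibilities for the edges between $Q_0$ and $G-Q$.

*The encoding.* Record the sets $Q$, $U(Q)$ and $L(Q)$, the chosen linked pairs with their sets $T,T'$, and the edges between $Q_0$ and $G-Q$. There are $e^{O(n\log n)}$ possible records.

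Fix the record and the graph $G-Q$. Among the $t(k-t)$ pairs between $Q$ and $G-Q$, suppose that $b$ are now known to be edges and $r$ are undetermined. An undetermined pair joins a vertex of a chosen linked pair to $U(Q)\setminus L(Q)$. Thus each chosen pair contributes at most $2f(Q)$ to $r$. By (4), it contributes at least $2f(Q)-2t$ to $b$. Therefore $r\le b+t^2$.

By (2), the graphs with this record and this $G-Q$ have total weight at most
$$\lambda^{e(G-Q)+\binom t2}\lambda^b(1+\lambda)^r\le\lambda^{e(G-Q)}M^{t(k-t)/2}e^{O(t^2)}.$$
Consequently
$$Z_k\le e^{O(nt^2\log n)}+e^{O(n\log n)}M^{t(k-t)/2}Z_{k-t},$$
where the last term is absent if $k<t$. Iterating at most $n/t$ times proves the proposition. ∎

**Proof of Theorem A.** Take $q=q(m/\binom n2)$. The upper bound follows from $|\mathcal C(n,m)|\le\lambda^{-m}Z_n$ and (3).

For the lower bound, put $h=\lfloor\sqrt{m/(1+q)}\rfloor\le n/2$. Take two disjoint $h$-cliques, add $m-h(h-1)$ edges between them, and leave the other vertices isolated. The number of such graphs is
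$$\binom{h^2}{qh^2+O(n)}=2^{mH(q)/(1+q)+O(n)},\tag{5}$$
as required.

For $G(n,p)$ take $q=p$. The probability of being claw-free is $(1-p)^{\binom n2}Z_n$, and $(1-p)\sqrt M=\max\{1-p,\sqrt p\}$. This gives the upper bound. For the lower bound, use the event that the graph is empty, or the event that two fixed halves of $[n]$ are cliques. ∎

## 3. The variational problems

In this section $|\cdot|$ is Lebesgue measure, and relations between sets hold up to null sets. For a graphon $W$, let $R=\{0<W<1\}$ and $O=\{W=1\}$. Let $R_x,O_x$ be their sections at $x$, and put $r(x)=|R_x|$ and $b(x)=|O_x|$.

**Lemma 2.** If $W$ is claw-free, then $|R|\le|O|$. If equality holds and $W=q$ on $R$, then $W=W_{q,\mathbf a}$ for some $\mathbf a$.

*Proof.* For almost every $(y,z)$ with $W(y,z)<1$, the set $S=R_y\cap R_z$ is null. Indeed, the absence of claws with centre $x\in S$ and leaves $y$, $z$ and $x'\in S$ forces $W=0$ almost everywhere on $S^2$. The absence of claws with centre $y$ and three leaves in $S$ then forces $|S|=0$.

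By Fubini's theorem, $R_y\subseteq O_x$ for almost every $(x,y)\in R$. With $\Omega=\{x:r(x)>0\}$, we obtain
$$|O|\ge\int_\Omega b(x)=\iint_R\frac{b(x)}{r(x)}\ge\iint_R\frac{r(y)}{r(x)}=\frac12\iint_R\Big(\frac{r(y)}{r(x)}+\frac{r(x)}{r(y)}\Big)\ge|R|.$$

Suppose equality holds. Then $W=0$ outside $\Omega^2$, and almost every $(x,y)\in R$ satisfies
$$r(x)=r(y),\qquad O_x=R_y,\qquad O_y=R_x.\tag{6}$$
Call $x\in\Omega$ *good* if (6) holds for almost every $y\in R_x$. Almost every $(x,y)\in R$ satisfies (6) and has both ends good. For such a pair put $A=R_y$ and $B=R_x$. Then $|A|=|B|>0$. By goodness, $(O_z,R_z)=(A,B)$ for almost every $z\in A$, and $(O_z,R_z)=(B,A)$ for almost every $z\in B$.

So $W$ is $1$ inside $A$ and inside $B$, is $q$ between them, and is $0$ between $A\cup B$ and its complement. Any two sets $A\cup B$ obtained this way are equal or disjoint, so there are countably many. They cover $\Omega$, because for almost every $x\in\Omega$ the non-null set $R_x$ lies in one of them. ∎

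**Proof of Theorem B.** For $w\in[0,1]$ we have $H(w)+w\lg\lambda\le\lg(1+\lambda)$, with equality only at $w=q$. By (2) and Lemma 2, every claw-free $W$ satisfies
$$H(W)+\lg\lambda\iint W\le|O|\lg\lambda+|R|\lg(1+\lambda)=\frac{|O|+|R|}2\lg\kappa+\frac{|O|-|R|}2\lg q\le\frac12\lg M.$$
Equality holds exactly when $W=W_{q,\mathbf a}$ and the number $|O|+|R|=4\sum a_i^2$ is $0$ if $q<\rho$ and $1$ if $q>\rho$. Since $\sum a_i\le1/2$, the value $1$ forces $\mathbf a=(1/2)$. Taking $q=p$ proves part 2.

For part 1, take $q=q(\gamma)$ and use (3). The edge density of $W_{q,\mathbf a}$ is $2(1+q)\sum a_i^2$, so the equality cases of density $\gamma$ are those listed. For $\gamma<\gamma^*$, their essential maximum degree $(1+\rho)a_1$ takes infinitely many values. Hence infinitely many of them are inequivalent. ∎

## 4. From the limit to exact components

Here $q=q(\gamma)$, and an *optimizer* is a maximizer in Theorem B(1). Identify a graph $G$ with its step graphon $W_G$. We use the following standard facts about the cut norm $\|W\|_\square=\sup_{S,T}|\iint_{S\times T}W|$ and the associated cut distance.

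* **(L1)** Graphons, up to equivalence, form a compact metric space on which induced subgraph densities are continuous [5, Chapters 9–10].
* **(L2)** On this space $H$ is upper semicontinuous. A nonempty closed set $\mathcal F$ contains at most $2^{(\max_{\mathcal F}H+o(1))\binom n2}$ graphs on $[n]$ [3, Lemma 2.1 and Theorem 2.3].
* **(L3)** If $G_n\to W$ and $v(G_n)\to\infty$, the $G_n$ can be labelled so that $\|W_{G_n}-W\|_\square\to0$ [2, Lemma 5.3].

We also use two elementary facts.

* **(F1)** $\mathbb P(\mathrm{Bin}(\nu,\ell/\nu)=\ell)\ge1/(\nu+1)$, since $\ell$ is the mode.
* **(F2)** Fix sides $A,B$ of size $\Theta(n)$, and let $\ell/(|A||B|)$ be bounded away from $0$ and $1$. Almost all co-bipartite graphs with these sides and $\ell$ cross edges have only one partition into two cliques.

To see (F2), choose the cross edges independently with probability $\ell/(|A||B|)$. With probability $1-e^{-\Omega(n)}$, any two vertices on the same side have a common non-neighbour, so the complement is connected. By (F1), this survives conditioning on there being $\ell$ cross edges.

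**Lemma 3.** For every $\eta>0$, almost every $G\in\mathcal C(n,m)$ is within cut distance $\eta$ of an optimizer.

*Proof.* Let $\mathcal F_k$ be the closed set of graphons that have distance at least $\eta$ from all optimizers, claw density at most $1/k$, and edge density within $1/k$ of $\gamma$. For some $k$, we have $H<r^*(\gamma)$ throughout $\mathcal F_k$. Otherwise compactness and semicontinuity would give an optimizer in $\bigcap_k\mathcal F_k$. For large $n$ every exceptional graph lies in $\mathcal F_k$. Now compare (L2) with Theorem A. ∎

Call a vertex set $Y$ *simplicial* if $N(y)\setminus Y$ is a clique for every $y\in Y$. By (1), every closed neighbourhood in a claw-free graph is simplicial.

Let $A,B,C$ partition the vertices of an $n$-vertex graph $G$. Call $(A,B)$ an *$\varepsilon$-block* if:

* **(a)** each vertex of $A$ or $B$ has at most $\varepsilon n$ non-neighbours on its own side, and each vertex of $C$ has at most $\varepsilon n$ neighbours in $A\cup B$;
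* **(b)** $\big|e(X,Y)-q|X||Y|\big|\le\varepsilon n^2$ for all $X\subseteq A$ and $Y\subseteq B$;
* **(c)** $\sum_Y\lambda^{|Y|}\le e^{\varepsilon n}$, where $Y$ ranges over the simplicial cliques of the graph $G[C]$.

Its *defects* are the non-edges inside $A$ or inside $B$, and the edges between $A\cup B$ and $C$.

**Lemma 4.** Suppose graphs $G_n\in\mathcal C(n)$ converge, along a subsequence, to an optimizer $W=W_{q,\mathbf a}$. Then for each fixed $i$, $G_n$ has an $o(1)$-block with both sides of size $(a_i+o(1))n$. The blocks for different $i$ share $o(n)$ vertices.

*Proof.* Take the parts of $W$ to be intervals and label $G_n$ as in (L3). We also write $A_j,B_j$ for the corresponding vertex sets.

Let $Y$ be simplicial. There is no induced path $uyw$ with $y\in Y\cap(A_j\cup B_j)$, $u\in A_j\setminus Y$ and $w\in B_j\setminus Y$. In $W$, every such triple has
$$W(y,u)W(y,w)(1-W(u,w))=q(1-q).$$
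Replacing $W$ by $W_{G_n}$ one factor at a time changes the integral over these triples by at most $3\|W_{G_n}-W\|_\square$. Hence, uniformly in $Y$,
$$|Y\cap(A_j\cup B_j)|\cdot|A_j\setminus Y|\cdot|B_j\setminus Y|=o(n^3).\tag{7}$$

Apply this with $j=i$ and $Y=N[v]$. Put $v$ in $C$, $A$ or $B$ according as the first, second or third factor is smallest. The smallest factor is $o(n)$ for *every* $v$.

By cut-norm convergence, all but $o(n)$ vertices have degrees into $A_i$ and $B_i$ within $o(n)$ of those prescribed by $W$. Such a vertex is put in $A$ if it lies in $A_i$, in $B$ if it lies in $B_i$, and in $C$ otherwise. Thus $|A\triangle A_i|+|B\triangle B_i|=o(n)$. This gives (a), (b), and the claims about sizes and overlaps.

If $\gamma\ge\gamma^*$, then $|C|=o(n)$ and (c) is trivial. Otherwise $\lambda<1$, and it suffices to show that $G_n[C]$ has $e^{o(n)}$ simplicial cliques. Fix $\eta>0$, and let $Y$ be one with $|Y|\ge\eta n$.

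Since $Y$ is a clique and $W\le q$ except inside parts, all but $o(n^2)$ pairs of $Y$ lie inside parts. So all but $o(n)$ vertices of $Y$ lie in a single part, say $A_j$, where $j\ne i$ and $a_j\ge\eta/2$. The set $C$ contains all but $o(n)$ vertices of $A_j\cup B_j$, so (7) holds for this $Y$ too. Its first and third factors are $\Omega(n)$, whence $|A_j\setminus Y|=o(n)$.

Thus every simplicial clique of $G_n[C]$ differs in at most $\eta n$ vertices from the empty set or from one of at most $2/\eta$ parts. As $\eta$ is arbitrary, (c) follows. ∎

**Lemma 5.** For every $a>0$ there is $\varepsilon>0$ such that, in almost every $G\in\mathcal C(n,m)$, no $\varepsilon$-block with $|A|,|B|\ge an$ has a defect.

*Proof.* Implied constants depend only on $a$ and $q$, and $\varepsilon$ is small. A *frame* is a triple $(A,B,F)$ arising from such a block in some $G\in\mathcal C(n,m)$, with $F=G[C]$. Given a frame, put
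$$\nu=|A||B|,\qquad \ell=m-\tbinom{|A|}2-\tbinom{|B|}2-e(F),\qquad q'=\ell/\nu,\qquad\theta=\frac{q'}{1-q'}.$$
By (a) and (b), $q'=q+O(\varepsilon)$, so $\theta=\lambda e^{O(\varepsilon)}$.

Make $A$ and $B$ cliques, add $\ell$ edges between them, and take the disjoint union with $F$. This gives $\binom\nu\ell$ members of $\mathcal C(n,m)$. By (F2), at least half of them determine the frame once a vertex of $A$ is named. Therefore
$$\sum_{\text{frames}}\binom\nu\ell\le2n\,|\mathcal C(n,m)|.$$
It suffices to show that a fixed frame arises with defects from at most $e^{-\Omega(n)}\binom\nu\ell$ graphs.

Let $D^+$ and $D^-$ be the sets of defect edges and defect non-edges, and write $D=(D^+,D^-)$. Call a vertex of $A\cup B$ a *single* if it has a neighbour in $C$. On the other vertices, choose a maximal matching in $D^-$ by a fixed rule. The singles and the matched pairs are the *witnesses* of $D$. Let $j\ge1$ be their number. They contain at most $2j$ vertices and meet every defect.

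*There are few defect sets.* For a single $x$, the set $N(x)\cap C$ is simplicial in $F$ by (1). It is also a clique: by (a), any two of its vertices lie in $N[x]\setminus N[u]$ for some neighbour $u$ of $x$ on its own side.

We can specify $D$ by listing the witnesses, at most $\varepsilon n$ non-neighbours for each of their vertices, and a simplicial clique of $F$ for each single. By (c),
$$\sum_{D\text{ with }j\text{ witnesses}}\theta^{|D^+|-|D^-|}\le n^{2j}e^{O(H(\varepsilon)jn)}.\tag{8}$$

*Each witness forces an unlikely event.* By symmetry, consider witnesses in $A$.

* Let $x$ be a single, with a neighbour $y\in C$. The clique $N[x]\setminus N[y]$ has at least $an/2$ vertices in $A$. By (b), it has $O(\varepsilon n)$ vertices in $B$. By (a) applied to $y$, the vertex $x$ has only $O(\varepsilon n)$ neighbours in $B$.
* Let $xx'$ be a matched pair. If $x$ and $x'$ have a common neighbour $z\in B$, then claw-freeness makes all their common non-neighbours non-adjacent to $z$. So in $B$ they have either no common neighbour or at most $\varepsilon n$ common non-neighbours.

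Fix $D$, and choose the edges between $A$ and $B$ independently with probability $q'$. By Chernoff's bound, each event above has probability at most $e^{-cn}$, where $c=c(a,q)>0$. At least $j/2$ witnesses lie on the same side, and their events are independent. So all the events hold with probability at most $e^{-cjn/2}$.

A graph with the given frame and defects $D$ is determined by its $\ell+|D^-|-|D^+|$ edges between $A$ and $B$. By (F1), each such edge set has probability at least $\theta^{|D^-|-|D^+|}\big/\big((\nu+1)\binom\nu\ell\big)$. The number of these graphs is therefore at most
$$(\nu+1)\binom\nu\ell\,\theta^{|D^+|-|D^-|}e^{-cjn/2}.$$
Sum over $D$ using (8), and then over $j\ge1$. For small $\varepsilon$ the total is $e^{-\Omega(n)}\binom\nu\ell$. ∎

## 5. Typical structure

The next lemma selects one optimizer when $\gamma<\gamma^*$.

**Lemma 6.** Fix $\eta>0$. Almost no $G\in\mathcal C(n,m)$ has a vertex set $K$, consisting of at most two co-bipartite components and some isolated vertices, such that
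$$e(K)\ge\eta n^2\qquad\text{and}\qquad|K|\ge2\sqrt{e(K)/(1+\rho)}+\eta n.$$

*Proof.* Use weights with $q=\rho$, so that $\lambda<1$ and $1+\lambda=1/\lambda$. The co-bipartite graphs with given sides of sizes $a,b$ have total weight
$$\lambda^{\binom a2+\binom b2-ab}=\lambda^{((a-b)^2-a-b)/2}\le\lambda^{-(a+b)/2}.\tag{9}$$

Fix $K$. Condition on $G-K$ and on there being no edges leaving $K$. Then $G[K]$ is uniform among the claw-free graphs on $K$ with some fixed number $\ell$ of edges. We may assume that $|K|$ and $\ell$ satisfy the stated inequalities. By (9), at most $5^n\lambda^{-n/2}\lambda^{-\ell}$ of these graphs have the stated form.

On the other hand, put $h=\lfloor\sqrt{\ell/(1+\rho)}\rfloor$. Take two $h$-cliques in $K$ and a path through all the remaining vertices, of which there are at least $\eta n$. Add edges between the cliques to reach $\ell$ edges in total. As in (5), and using (2), this gives at least $\lfloor\eta n\rfloor!\,\lambda^{-\ell}e^{-O(n)}$ claw-free graphs.

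So $K$ has the stated form with probability at most $e^{O(n)}/\lfloor\eta n\rfloor!$. Sum over the $2^n$ sets $K$. ∎

**Proposition 7.** Let $q=q(\gamma)$ and $\mu=\sqrt{\gamma/(2+2q)}$. Almost every $G\in\mathcal C(n,m)$ has a co-bipartite component $G_1$ with $m-o(n^2)$ edges and both sides of size $(\mu+o(1))n$.

*Proof.* Let $\eta$ and $a$ tend to zero slowly. This gives sets $\mathcal T_n$, containing almost all of $\mathcal C(n,m)$, on which the conclusions of Lemmas 3, 5 and 6 eventually hold for every fixed $\eta=a=1/k$.

Any sequence of graphs $G_n\in\mathcal T_n$ with $n\to\infty$ has a subsequence converging to an optimizer $W_{q,\mathbf a}$. By Lemmas 4 and 5, for each $i$ these graphs eventually have a co-bipartite component with sides of size $(a_i+o(1))n$ and with $((1+q)a_i^2+o(1))n^2$ edges. Different indices give different components.

If $\mathbf a$ had two or more entries, then $q=\rho$, and the first two components would contradict Lemma 6, because $a_1+a_2>\sqrt{a_1^2+a_2^2}$. Hence $\mathbf a=(\mu)$. Since the sequence was arbitrary, the conclusion holds uniformly on $\mathcal T_n$. ∎

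**Proof of Theorem C(3).** Here $\mu^2=\frac{5+\sqrt5}{20}\gamma<\frac14$. By Proposition 7, $G_2=G-G_1$ has $(1-2\mu+o(1))n$ vertices and $o(n^2)$ edges. Lemma 6, applied to $G_1$ together with the isolated vertices, shows that almost every $G$ has $o(n)$ isolated vertices. Thus $e(G_2)=\Omega(n)$. ∎

**Proof of Theorem C(1) and C(2).** Let $\gamma\ge\gamma^*$. Put $\nu_k=\lfloor k^2/4\rfloor$ and $\bar m=\binom n2-m$. We now use weights with
$$q=1-\bar m/\nu_n=2\gamma-1+o(1).$$

*Counting co-bipartite graphs.* Count pairs consisting of a graph with $m$ edges and a partition of $[n]$ into cliques of sizes $\lfloor n/2\rfloor-k$ and $\lceil n/2\rceil+k$. Their number is
$$\binom n{\lfloor n/2\rfloor-k}\binom{\nu_n-k^2-\sigma k}{\bar m},$$
halved if $k=\sigma=0$. The ratio $\binom{\nu_n-d}{\bar m}/\binom{\nu_n}{\bar m}$ is at most $q^d$, and tends to $(2\gamma-1)^d$ for fixed $d$. By dominated convergence and (F2), the number of co-bipartite graphs in $\mathcal C(n,m)$ is asymptotic to the expression in C(1).

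*Bounding the remainder.* Let $\pi_s$ be the fraction of graphs in $\mathcal C(n,m)$ that are a disjoint union of a co-bipartite graph and a graph $F$ on $s$ vertices. Since $\mu=1/2$, Proposition 7 lets us restrict to $s=o(n)$.

The co-bipartite graphs with $k$ vertices, $\ell$ edges and prescribed sides have total weight at most
$$\lambda^\ell\binom{\nu_k}{\binom k2-\ell}=\lambda^{\binom k2}q^{-\nu_k}P_{k,\ell}=\Theta(1)\,\kappa^{k^2/4}\lambda^{-k/2}P_{k,\ell},$$
where $P_{k,\ell}=\mathbb P\big(\mathrm{Bin}(\nu_k,1-q)=\binom k2-\ell\big)$. By (F1) and the preceding count,
$$\lambda^m|\mathcal C(n,m)|\ge\Omega(n^{-3})\,2^n\kappa^{n^2/4}\lambda^{-n/2}.$$
There are at most $n^s2^n$ choices for $V(F)$ and the two sides. The graphs $F$ on a given vertex set have total weight at most $(1+\lambda)^{\binom s2}$. Hence
$$\pi_s\le O(n^{s+3})\,(1+\lambda)^{s^2/2}\,\kappa^{-s(2n-s)/4}\max_{0\le u\le s^2}P_{n-s,m-u}.\tag{10}$$

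If $\gamma>\gamma^*$, then $\kappa$ tends to a limit greater than $1$. So $\pi_s\le e^{-\Omega(sn)}$ for $1\le s=o(n)$. Summing over $s$ proves C(1).

If $m=\lfloor\gamma^*\binom n2\rfloor$, then $q=\rho+O(1/n)$, so the power of $\kappa$ in (10) is $e^{O(s)}$. In $P_{n-s,m-u}$ the deviation from the mean is
$$\tbinom{n-s}2-m+u-(1-q)\nu_{n-s}=-\tfrac{1+q}2\,sn+O(s^2)=-(\gamma^*+o(1))sn.$$
Since $8(\gamma^*)^2>3$, Hoeffding's inequality gives $P_{n-s,m-u}\le e^{-3s^2}$. Also $1+\lambda<e$, and $n^s\le e^{s^2}$ for $s>\log n$. For such $s$ we get $\pi_s\le e^{-3s^2/2+O(s)}$. Summing proves C(2). ∎

**Proof of Theorem D.** Take $q=p$. Then $G$ is distributed in proportion to its weight, and given $e(G)=m$ it is uniform in $\mathcal C(n,m)$.

By Theorem A, $\binom n2^{-1}\log Z_n(\lambda)\to\frac12\log M$. As a function of $\log\lambda$, this limit has derivative $0$ for $p<\rho$, derivative $(1+p)/2$ for $p>\rho$, and right derivative $\gamma^*$ at $p=\rho$. Apply Markov's inequality using
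$$\mathbb E\,e^{\delta e(G)}=Z_n(\lambda e^\delta)/Z_n(\lambda),$$
with small $\delta$ of either sign. With high probability, the edge density of $G$ is $o(1)$ in the first case, $(1+p)/2+o(1)$ in the second, and at most $\gamma^*+o(1)$ in the third. This settles $p<\rho$, and Theorem C(1) settles $p>\rho$.

Let $p=\rho$ and fix a small $\eta>0$. Proposition 7 applies to every sequence $m$ whose density converges in $(0,1)$, and $2\mu\ge\sqrt\gamma$. By compactness, uniformly for $\eta\le m/\binom n2\le0.9$, almost every graph in $\mathcal C(n,m)$ has a co-bipartite component on at least $\eta n$ vertices.

However, on a given set $K$ with $|K|\ge\eta n$, the co-bipartite graphs have total weight $e^{O(n)}$ by (9), while the spanning paths have total weight $\lambda^{|K|-1}|K|!/2$. Comparing these weights and summing over $K$, we see that $G$ has such a component with probability at most $e^{O(n)}/\lfloor\eta n\rfloor!=o(1)$. Hence $e(G)<\eta\binom n2$ with high probability. ∎

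## References

1. N. Alon, J. Balogh, B. Bollobás and R. Morris, The structure of almost all graphs in a hereditary property, *J. Combin. Theory Ser. B* 101 (2011), 85–110.
2. C. Borgs, J. Chayes, L. Lovász, V. T. Sós and K. Vesztergombi, Convergent sequences of dense graphs I, *Adv. Math.* 219 (2008), 1801–1851.
3. S. Chatterjee and S. R. S. Varadhan, The large deviation principle for the Erdős–Rényi random graph, *European J. Combin.* 32 (2011), 1000–1017.
4. M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, *J. Combin. Theory Ser. B* 97 (2007), 350–357.
5. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
6. W. Perkins and S. van der Poel, The typical structure of dense claw-free graphs, arXiv:2501.17816 (2025).
7. S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661 (2026).
8. N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972), 145–147.
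9. A. Thomason, Graphs, colours, weights and hereditary properties, in *Surveys in Combinatorics 2011*, Cambridge University Press, 333–364.
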